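\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Computable categoricity of $\ell^p$]{A short self-contained proof that $\ell^p$ is computably categorical only for $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNicholl proved that for every computable $p\ge1$ with $p\neq2$ and every c.e.\ set $C$, there is a computable copy of $\ell^p$ such that an oracle computes a linear isometry of $\ell^p$ onto the copy if and only if it computes $C$. The known proofs rest on the Banach--Lamperti theorem or on the Hanner--Lamperti test for disjoint supports. We give a one-page proof that quotes neither. Computing one norm in two ways shows that the modulus $a$ of any matrix entry of a surjective linear isometry of $\ell^p$ satisfies $(1-a^2)^p=(1-a^p)^2$. Applied to a single entry, this equation recovers $C$.
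\end{abstract}

\maketitle

\section{Introduction}

Scalars are real or complex, and \emph{rational} scalars are those in $\mathbb Q$ or $\mathbb Q(i)$, respectively. The standard basis of $\ell^p$ is $e_0,e_1,\dots$. We write $x_i$ for the $i$th coordinate of $x\in\ell^p$.

Let $p\ge1$ be a computable real. A \emph{computable copy} of $\ell^p$ is a Banach space $B$ linearly isometric to $\ell^p$, together with \emph{generators} $f_0,f_1,\dots$ whose span is dense, such that the norm of a rational linear combination of the generators can be computed from its coefficients. These combinations are the \emph{rational vectors} of $B$.

An oracle $X$ \emph{computes} a linear isometry $T\colon\ell^p\to B$ if, given $n$ and $k$, it computes a rational vector within $2^{-k}$ of $Te_n$. (Section~\ref{sec:standard} recalls why this agrees with the definition in \cite{M15}.) The space $\ell^p$ is \emph{computably categorical} if there is a computable linear isometry of $\ell^p$ onto each computable copy.

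We prove the two main results of McNicholl \cite{M15}, over both scalar fields.

\begin{theorem}\label{thm:main}
Let $p\ge1$ be computable with $p\ne2$, and let $C\subseteq\mathbb N$ be c.e. There is a computable copy $B$ of $\ell^p$ such that $C$ computes a linear isometry of $\ell^p$ onto $B$, and every oracle that computes a linear isometry of $\ell^p$ onto $B$ computes $C$.
\end{theorem}

\begin{corollary}\label{cor:cat}
For computable $p\ge1$, the space $\ell^p$ is computably categorical if and only if $p=2$.
\end{corollary}

\subsection*{Previous proofs}
Pour-El and Richards \cite{PR} proved the cases $p=1$ and $p=2$ of Corollary~\ref{cor:cat}, and Melnikov \cite{Mel} asked about the other exponents. McNicholl's proof \cite{M15,M17} adapts their construction for $\ell^1$. It consists of a proposition and five lemmas, and it quotes the classification of the surjective linear isometries of $\ell^p$ due to Banach and Lamperti \cite{Ban,Lam}.

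The simplest earlier proof I know is that of McNicholl and Stull \cite[Section~5]{MS}. Their copy is the subspace of $\ell^p$ generated by all $e_{2n}+e_{2n+1}$ and by the $e_{2n}$ with $n\in C$. They quote the theorem of Hanner and Lamperti \cite{Han,Lam} that, for $p\ne2$, vectors $x$ and $y$ have disjoint supports if and only if
\[
\norm{x+y}^p+\norm{x-y}^p=2\norm{x}^p+2\norm{y}^p .
\]
Hence isometries preserve disjointness, and with it the subvector order and the atoms of that order. They determine the atoms of their subspace and list them using $C$. For the converse, they enumerate the complement of $C$ by running the disjointness test on all the vectors $Te_j$.

\subsection*{What is new}
The statements are known, and the contribution is a simpler proof. There are two simplifications.

First, the whole chain from the Hanner--Lamperti theorem, through disjoint supports and the subvector order, to atoms is replaced by the calculation in Lemma~\ref{lem:entry}. It compares one entry of an isometry with one entry of its inverse. The conclusion is the classical fact behind the Banach--Lamperti classification for $\ell^p$, but I have not seen this proof of it elsewhere. It uses no convexity, duality or differentiation. It does not distinguish between $p=1$, $1<p<2$ and $p>2$, or between real and complex scalars.

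Second, the copy is generated by the indicator functions of nested intervals with rational endpoints. Its norm is then visibly computable, and no tail estimates are needed. The set $C$ is read off from one value of one function, by formula~\eqref{eq:decode}, with no search over atoms. The underlying idea of hiding a noncomputable real in one coordinate comes from \cite{PR,M15}; up to the choice of constants, our copy is theirs with more convenient generators. Working inside a larger space with a computable norm follows \cite{MS}. Related indicator functions are used for $\ell^p_n\oplus L^p[0,1]$ in \cite{BM}.

Sections~\ref{sec:entry} and~\ref{sec:proof} contain the entire proof of Theorem~\ref{thm:main}. None of the results cited above is used.

\section{One matrix entry}\label{sec:entry}

\begin{lemma}\label{lem:entry}
Let $1\le p<\infty$ with $p\neq2$, and let $U$ be a linear isometry of $\ell^p$ onto itself. Then $|(Ue_j)_i|\in\{0,1\}$ for all $i$ and $j$.
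\end{lemma}

\begin{proof}
The vectors $u=Ue_j$ and $v=U^{-1}e_i$ have norm $1$, so $a=|u_i|$ and $b=|v_j|$ lie in $[0,1]$. For every scalar $t$ we have $\norm{e_i-tu}^p=\norm{v-te_j}^p$, that is,
\[
|1-tu_i|^p+|t|^p(1-a^p)=|v_j-t|^p+1-b^p .
\]
Minimize both sides over $|t|=b$. The least value of $|1-tu_i|$ is $1-ab$, and the least value of $|v_j-t|$ is $0$. After rearranging,
\[
(1-ab)^p=1-2b^p+a^pb^p .
\]
The same argument for $U^{-1}$ gives this equation with $a$ and $b$ exchanged. Hence $a=b$, and
\[
(1-a^2)^p=(1-a^p)^2 .
\]
For fixed $a\in(0,1)$, the left side is strictly decreasing in $p$ and the right side is strictly increasing. They agree at $p=2$, so they agree nowhere else. Thus $a\in\{0,1\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $C_s$ be the finite set of numbers enumerated into $C$ by stage $s$. Following Specker \cite{Sp}, put
\[
r=3-\sum_{n\in C}3^{-n},\qquad r_s=3+2^{-s}-\sum_{n\in C_s}3^{-n}.
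\]
Then $(r_s)$ is a computable, strictly decreasing sequence of rationals with limit $r>1$. The set $C$ computes $r$. Conversely, $r$ decides successively whether $0,1,2,\dots$ belong to $C$, because $\sum_{m\in C,\,m\ge n}3^{-m}$ is at least $3^{-n}$ if $n\in C$ and at most $3^{-n}/2$ otherwise.

\subsection*{The copy}
Partition $[0,r_0]$ into the intervals $I_0=[0,r]$ and $I_{s+1}=(r_{s+1},r_s]$ for $s\ge0$. Let $B$ be the space of $p$-integrable functions on $[0,r_0]$ that are constant on each $I_n$, with the $L^p$ norm. Writing $|I_n|$ for the length of $I_n$, the formula
\[
Sx=\sum_n x_n\,|I_n|^{-1/p}\,\one_{I_n}
\]
defines a linear isometry $S$ of $\ell^p$ onto $B$. Take as generators
\[
f_s=\one_{[0,r_s]}\qquad(s\ge0).
\]
Their span is dense in $B$, since
\begin{equation}\label{eq:span}
\one_{I_{s+1}}=f_s-f_{s+1}
\qquad\text{and}\qquad
\norm{\one_{I_0}-f_s}^p=r_s-r\to0 .
\end{equation}
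A rational vector is a step function with known rational values and breakpoints, so its norm can be computed. Thus $B$ is a computable copy of $\ell^p$.

\subsection*{$C$ computes an isometry}
The set $C$ computes $r$. It therefore computes the lengths $|I_n|$ and the errors $r_s-r$ in \eqref{eq:span}. So it computes the vectors $Se_n=|I_n|^{-1/p}\one_{I_n}$ to any precision, uniformly in $n$. That is, $C$ computes $S$.

\subsection*{Every isometry computes $C$}
Suppose $X$ computes a linear isometry $T$ of $\ell^p$ onto $B$. Since $U=S^{-1}T$ is continuous and onto, there is a $j$ with $(Ue_j)_0\ne0$. By Lemma~\ref{lem:entry}, $|(Ue_j)_0|=1$. So the function $h=Te_j=S(Ue_j)$ has modulus $r^{-1/p}$ on $I_0$, and
\begin{equation}\label{eq:decode}
r=|h(0)|^{-p}.
\end{equation}
Given $k$, the oracle $X$ finds a rational vector $g=\sum_s\alpha_sf_s$ with $\norm{h-g}<2^{-k}$. On $[0,1]\subseteq I_0$, the function $h-g$ is the constant $h(0)-\sum_s\alpha_s$. Hence
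\[
\Bigl|h(0)-\sum_s\alpha_s\Bigr|\le\norm{h-g}<2^{-k}.
\]
So $X$ computes $h(0)$, hence $r$ by \eqref{eq:decode}, and hence $C$. \qed

\section{The corollary and the definitions}\label{sec:standard}

The arguments in this section are standard (see \cite{PR}) and are included for completeness.

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
For $p\ne2$, apply Theorem~\ref{thm:main} to a noncomputable c.e.\ set.

Now let $B$ be a computable copy of $\ell^2$ with generators $f_n$. Its inner product is computable by polarization. We build an orthonormal list by the Gram--Schmidt process, starting from the empty list and treating all pairs $(n,k)$ in turn. At step $(n,k)$, let $w$ be $f_n$ minus its orthogonal projection onto the span of the current finite list. Approximate $\norm{w}$ until one of the inequalities $\norm{w}>0$ and $\norm{w}<2^{-k}$ is confirmed. In the first case, append $w/\norm{w}$ to the list. In either case, $f_n$ is now within $2^{-k}$ of the span of the list.

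The resulting list $g_0,g_1,\dots$ therefore has dense span, and in particular is infinite. It is a computable orthonormal basis, so $e_n\mapsto g_n$ defines a computable linear isometry of $\ell^2$ onto $B$.
\end{proof}

\subsection*{Agreement with the definitions in \cite{M15}}
There, $X$ computes $T$ if a partial $X$-computable procedure sends rational balls $D$ to rational balls containing $T(D)$, in such a way that every neighborhood of each $Tx$ contains the output on some ball containing $x$. A \emph{rational ball} is an open ball whose center is a rational vector and whose radius is a positive rational.

Given such a procedure, run it in parallel on all rational balls containing $e_n$, which can be enumerated, until some output has radius less than $2^{-k}$. The center of that output is within $2^{-k}$ of $Te_n$.

Conversely, suppose $X$ computes a linear isometry $T$ in our sense. Given a rational ball with center $x$ and radius $\rho$, use linearity to find a rational vector $y$ with $\norm{Tx-y}<\rho$. Output the ball with center $y$ and radius $2\rho$. It contains the image of the input ball, and its diameter tends to $0$ with $\rho$, as required.

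Finally, \cite{M15} also phrases both results in terms of generating sets of $\ell^p$ itself. This is equivalent, since the generators of a copy can be carried to $\ell^p$ by any surjective linear isometry. For Theorem~\ref{thm:main}, take the vectors $S^{-1}f_s$.

\end{document}
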